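\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\def\MString{M\mathrm{String}}
\def\tmf{\mathrm{tmf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}


\begin{document}

\title[The duality resolution as a handle decomposition]{The topological duality
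resolution at the prime $2$ as a handle decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bobkova and Goerss which resolves $E_2^{h\SS_2^1}$, at the
prime $2$, by homotopy fixed point spectra of finite groups. A dense subgroup of $\SS_2^1$ with two
generators acts on a branched cover of $\RR P^3$, and the resolution is the filtration of this
$3$-manifold by its four orbits of handles. The top fiber comes from the $3$-handles, so it is given
from the outset by a representation sphere. The algebraic duality resolution is reproved along the
way, and no homotopy groups of fixed point spectra are needed.
\end{abstract}

\maketitle

Chromatic homotopy theory studies a finite spectrum through its localizations at the Morava
$K$-theories. By work of Devinatz and Hopkins \cite{DH}, the $K(n)$-local sphere is the homotopy fixed
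point spectrum of the Morava stabilizer group $\GG_n$ acting on Morava $E$-theory $E_n$. At small primes
this group has $p$-torsion, and one tries to cut its fixed points into finitely many pieces of the form
$\Sigma^kE_n^{hF}$ with $F$ finite.

The model is the case $n=1$, $p=2$, where $L_{K(1)}S^0$ is the fiber of the self-map $\psi^3-1$ of
$E_1^{hC_2}$. This can be read geometrically. The dense subgroup $\{\pm 3^k\}$ of $\GG_1=\ZZ_2^\times$
acts on the real line with one orbit of vertices and one orbit of edges, both with stabilizer $C_2$,
and each orbit contributes one copy of $E_1^{hC_2}$.

At height $2$, write $E=E_2$. Goerss, Henn, Mahowald, and Rezk \cite{GHMR} constructed a {\it duality
resolution} at $p=3$, by first resolving the trivial module and then realizing the result with
obstruction theory. Its analog at $p=2$ is the following theorem of Bobkova and Goerss \cite{BG}. Here
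$\SS_2^1$ is the group of automorphisms of determinant $\pm1$ of the formal group of a supersingular
curve, $G_{24}$ is the automorphism group of the curve, and $C_6\subseteq G_{24}$ is cyclic of order $6$.

\begin{thm}\label{main}
In the $K(2)$-local category at the prime $2$ there is a resolution
\[
E^{h\SS_2^1}\to E^{hG_{24}}\to E^{hC_6}\to \Sigma^{48}E^{hC_6}\to\Sigma^{48}E^{hG_{24}}.
\]
More precisely, this sequence is obtained from a tower of fibrations
\begin{equation}\label{tower}
\xymatrix{
E^{h\SS_2^1}\ar[r] & X_2\ar[r] & X_1\ar[r] & E^{hG_{24}}\\
\Sigma^{45}E^{hG_{24}}\ar[u] & \Sigma^{46}E^{hC_6}\ar[u] & \Sigma^{-1}E^{hC_6}\ar[u]
}
\end{equation}
so that successive composites vanish and all Toda brackets contain zero. On $E_\ast(-)$ it induces the
exact sequence of Morava modules given by the algebraic duality resolution.
\end{thm}

The proof in \cite{BG} starts from the algebraic duality resolution, due to Goerss, Henn, Mahowald, and
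Rezk and worked out by Beaudry \cite{Beaudry}. Realizing it leaves a last term of which only the Morava
module is known. That term is then identified by a comparison with Henn's centralizer resolution
\cite{Henn}, using the homotopy groups of $E^{hC_2}$, $E^{hC_4}$, $E^{hC_6}$, and $E^{hG_{24}}$, followed
by an argument with mapping spectra. Beaudry, Bobkova, and Henn \cite{BBH} have since extended the
resolution to $\GG_2^1$ along similar lines.

We argue instead as at height $1$, with a $3$-manifold in place of the line. The tower then comes with
the manifold, and all of its fibers are known as soon as it is defined. The proof has three steps.

First, in Section \ref{sec:manifold}, we write down two quaternions which generate a subgroup
$\Gamma\subseteq\SS_2^1$, and a $3$-manifold $Y$ on which $\Gamma$ acts. The manifold has one orbit of
handles of each index $0,1,2,3$, with stabilizers isomorphic to $G_{24},C_6,C_6,G_{24}$.

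Second, in Section \ref{sec:algebra}, we show that the completed chain complex of $Y$ is exact.
Poincar\'e duality reduces this to comparing the orders of two finite abelian groups, and both orders
are $16$.

Third, in Section \ref{sec:topology}, we conclude that $E^{h\SS_2^1}\simeq F(Y_+,E)^{h\Gamma}$ and filter
by handles. The top fiber is $F(S^V,E)^{hG_{24}}$, where $V$ is the representation of $G_{24}$ by
rotations of a tetrahedron. A half-page calculation with characteristic classes, done in advance in
Section \ref{sec:twists}, shows that this is $\Sigma^{45}E^{hG_{24}}$.

Section \ref{sec:recollections} states the results that we quote. They are the Devinatz--Hopkins
theorem, Poincar\'e duality for $p$-adic analytic groups, and the Real and string orientations. These
are substantial theorems, but they are general ones, independent of any finite resolution. We use neither the
algebraic duality resolution nor the centralizer resolution, and no obstruction theory or differentials.

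Several ideas here belong to others. The calculation of Section \ref{sec:twists} is due in substance to
Beaudry, Goerss, Hopkins, and Stojanoska \cite{BGHS}, who used it to show that the dual of $E^{hG_{24}}$
is $\Sigma^{44}E^{hG_{24}}$. There the representation enters through the linearization of a dualizing
sphere (see also \cite{Clausen}), whereas for us it is a tangent space. Lemma \ref{lem:K} is a small part
of the structure theory of $\SS_2^1$ found in \cite{Beaudry}. We prove both statements in full. The use
of a dense discrete subgroup of $\SS_2$ acting on a complex goes back to Behrens and Behrens--Lawson
\cite{Behrens,BL}, where the complex is a tree. Calegari--Dunfield and Boston--Ellenberg \cite{CD,BE}
found $3$-manifolds whose pro-$3$ fundamental groups are open in the norm one group of the $3$-adic
quaternions, and Section \ref{sec:algebra} was suggested by their work. Orbifolds with singular graphs
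like ours occur in the study of two-generator Kleinian groups \cite{JR}. What appears to be new is the
manifold $Y$ as a model for $\SS_2^1$, and its use to produce the duality resolution.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Recollections on the $K(2)$-local category}\label{sec:recollections}

We fix notation and state the theorems to be quoted. The prime is $2$ throughout.

\subsection{The stabilizer group}
Let $E$ be the Morava $E$-theory of the formal group of the curve $y^2+y=x^3$ over $\FF_4$, and let
$\mm\subseteq E_0$ be the maximal ideal. The group $\GG_2=\SS_2\rtimes\Gal(\FF_4/\FF_2)$ acts on $E$ by
$E_\infty$-ring maps \cite{GH}.

The endomorphism ring of the curve is the ring of Hurwitz quaternions. That of the formal group is its
$2$-adic completion $\cO$, the maximal order in the division algebra $\QQ_2\{1,i,j,k\}$. Write
$\det g=g\bar g$ and $\tr g=g+\bar g$. Then $\cO$ consists of the $g$ with $\det g\in\ZZ_2$, and
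\[
\SS_2=\cO^\times,\qquad \SS_2^1=\{g:\det g=\pm1\},\qquad
G_{24}=Q_8\cup\{\tfrac12(\pm1\pm i\pm j\pm k)\},
\]
where $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. The subgroups of order $6$ in $G_{24}$ are all conjugate, so any
of them may serve as $C_6$. The element $S=i-j$ satisfies $S^2=-2$ and generates the maximal ideal of
$\cO$. We have $\cO/S\cong\FF_4$ and, for $z\in\cO$,
\begin{equation}\label{congruences}
Sz\equiv z^2S \pmod{S^2},\qquad \tr z\equiv z+z^2\pmod S.
\end{equation}
If $H\subseteq\SS_2$ contains $C_2=\{\pm1\}$, we write $PH=H/C_2$.

The group $G_{24}$ also lies in the group $Sp(1)$ of real unit quaternions. Let $\HH$ be the
representation of $Sp(1)$ by left multiplication, and let $V$ be its representation by conjugation on
the imaginary quaternions. The group $PG_{24}\cong A_4$ acts on $V$ by the rotations of a tetrahedron,
and this is its only faithful real representation of dimension $3$. Restricted to $C_6$ we have
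$V=\RR\oplus L$, where $L$ is the plane on which $PC_6$ acts by rotations of order $3$.

Cohomology of profinite groups is continuous cohomology.

\begin{thm}[Lazard \cite{Lazard}, Serre \cite{Serre}]\label{thm:lazard}
Let $K$ be a torsion-free pro-$2$ group which is $2$-adic analytic of dimension $d$. Then
$H^\ast(K,\FF_2)$ is a finite Poincar\'e duality algebra with top class in degree $d$.
\end{thm}

\subsection{Homotopy fixed points}
Actions on spectra are meant in the Borel sense, so an equivariant map is an equivalence if its
underlying map is. Smash products with $E$ are $K(2)$-localized, and $E_\ast X=\pi_\ast(E\wedge X)$. This
functor detects equivalences of $K(2)$-local spectra. We write $\map$ for continuous maps.

\begin{thm}[Devinatz--Hopkins \cite{DH}]\label{thm:DH}
For each closed subgroup $H\subseteq\GG_2$ there is a $K(2)$-local spectrum $E^{hH}$ with a map
$E^{hH}\to E$ which is $H$-equivariant for the trivial action on the source. For finite $H$ this is the
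usual homotopy fixed point spectrum. There is an isomorphism $E_\ast E\cong\map(\GG_2,E_\ast)$ under
which the action on the second factor is right translation, and $E_\ast E^{hH}$ maps isomorphically onto
\[
(E_\ast E)^H=\map(\GG_2/H,E_\ast).
\]
\end{thm}

This is stated in \cite{DH} for the Honda formal group. The proof applies equally to ours, which is also
defined over $\FF_2$ and has all its automorphisms over $\FF_4$.

\subsection{Orientations}
Let $\sigma$ be the sign representation of $C_2$ and let $MU_\RR$ be $MU$ with complex conjugation. Every
element of $\pi_{2n}MU$ underlies an equivariant map $S^{n(1+\sigma)}\to MU_\RR$; see \cite{HK} or
\cite[\S5]{HHR}.

\begin{thm}[Hahn--Shi \cite{HS}]\label{thm:real}
There is a $C_2$-equivariant map $MU_\RR\to E$ whose underlying map is a complex orientation.
\end{thm}

\begin{thm}[Ando--Hopkins--Rezk \cite{AHR}; see {\cite[Chapters 10 and 12]{tmf}}]\label{thm:string}
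There are maps of ring spectra $\MString\to\tmf\to E^{hG_{24}}$.
\end{thm}

We use only that this composite preserves the unit.

\section{Homotopy fixed points twisted by a representation}\label{sec:twists}

This section explains the suspensions in Theorem \ref{main}, following the method of \cite{BGHS}.

Let $F\subseteq\SS_2$ be finite. Call a virtual real representation $W$ a {\it period} of $F$ if there
is an $F$-equivariant map $S^W\to E$ whose underlying class is a unit of $E_\ast$. Such a map is the same
thing as an equivalence $E\wedge S^W\simeq E$ of $E$-modules in spectra with $F$-action. Hence the
periods form a subgroup of $RO(F)$.

\begin{prop}\label{prop:45}
There is a $G_{24}$-equivariant equivalence $F(S^V,E)\simeq\Sigma^{45}E$, and hence a $C_6$-equivariant
equivalence $F(S^L,E)\simeq\Sigma^{46}E$.
\end{prop}

\begin{proof}
We must show that $V+45$ is a period of $G_{24}$. We begin with $Q_8$, whose regular representation is
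$\rho=1+V+\HH$.

The coefficient of $x^4$ in the universal $2$-series lies in $\pi_6MU$. It maps to a unit of $E_\ast$,
because the formal group has height $2$. By Theorem \ref{thm:real} this unit underlies a $C_2$-map
$S^{3(1+\sigma)}\to E$. Since $Q_8$ acts on $E$ by $E_\infty$-maps, we can form its norm
\[
S^{3\rho}=N_{C_2}^{Q_8}S^{3(1+\sigma)}\longrightarrow N_{C_2}^{Q_8}E\longrightarrow E.
\]
The underlying class is a product of four units, so $3\rho$ is a period of $Q_8$.

Next consider the representation
\[
W=6\rho-V=6+5V+6\HH,
\]
which has dimension $45$ and extends to $Sp(1)$. As $BSp(1)$ is $3$-connected, the associated bundle is
spin. The maximal torus rotates $\HH$ with weights $1,1$ and $V$ with weight $2$, so $p_1(\HH)=2c$ and
$p_1(V)=4c$ for a generator $c$ of $H^4(BSp(1),\ZZ)\cong\ZZ$. Thus $\frac{p_1}{2}(W)=16c$. This class
vanishes in $H^4(BQ_8,\ZZ)$, which is killed by $8$, so $W$ has a string structure over $BQ_8$. Its Thom
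class is adjoint to a $Q_8$-map $S^{W-45}\to\MString$, with trivial action on the target, whose
underlying class is $1$. Composing with $\MString\to E^{hG_{24}}\to E$ shows that $W-45$ is a period of
$Q_8$. Therefore so is
\[
V+45=6\rho-(W-45).
\]

Choose a $Q_8$-map $S^{V+45}\to E$ whose underlying class $x\in E_{48}$ is a unit, and transfer it to
$G_{24}$. Since $G_{24}$ preserves the orientation of $V$, the transfer has underlying class
$x+\omega x+\omega^2x$, where $\omega\in G_{24}$ has order $3$. Now $\omega$ acts on the $\FF_4$-line
$\pi_2E/\mm$ by a cube root of unity, so it acts trivially on the $24$th tensor power $\pi_{48}E/\mm$.
The transfer is thus congruent to $3x$ modulo $\mm$, and it is a unit.
\end{proof}

\section{Constructing a $3$-manifold}\label{sec:manifold}

We now define the group $\Gamma$ and the manifold $Y$.

\subsection{Two quaternions}
Let $\theta\in\ZZ_2^\times$ and $\theta'\in2\ZZ_2$ be the roots of $t^2-t+2$, so that $\theta+\theta'=1$
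and $\theta\theta'=2$. The imaginary quaternions
\[
\xi=\theta i+j+k,\qquad \xi'=\theta'i-j-k
\]
satisfy
\begin{equation}\label{xi}
\det\xi=\theta,\qquad\det\xi'=\theta',\qquad\xi+\xi'=i,\qquad\xi\xi'=-\xi'\xi=j-k.
\end{equation}
In particular $\xi\in\SS_2$. Define
\[
a=\frac{1+\xi}{\theta'},\qquad b=\frac{1+\xi'}{\theta}.
\]

\begin{lem}\label{lem:ab}
We have $\det a=\det b=-1$ and
\begin{gather*}
ab=\tfrac12(1+i+j-k),\qquad ba=\tfrac12(1+i-j+k),\qquad ab(ba)^{-1}=j,\\
\xi a\xi^{-1}=a,\qquad \xi b\xi^{-1}=-b^{-1}.
\end{gather*}
\end{lem}

\begin{proof}
Since $(\theta')^2=\theta'-2=-(1+\theta)$, we get $\det a=(1+\theta)/(\theta')^2=-1$, and likewise for
$b$. The formulas for $ab$ and $ba$ follow from \eqref{xi}, and multiplying them out gives the third.
Finally, $\xi$ commutes with $a$ and conjugates $b$ to $(1-\xi')/\theta=\bar b=-b^{-1}$.
\end{proof}

Let $\Gamma\subseteq\SS_2^1$ be the discrete group generated by $a$ and $b$. The element $ab$ has order
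$6$, with $(ab)^3=-1$, and conjugation by it permutes $i$, $j$, and $-k$ cyclically. It follows that $ab$
and $ba$ generate $G_{24}$. We take $C_6=\langle ab\rangle$ and name four finite subgroups of $\Gamma$,
each with a subrepresentation $V_s\subseteq V$ of dimension $s$:
\[
\begin{array}{c|l|c|c}
s & F_s & V_s & V_s^\perp\\ \hline
0 & G_{24}=\langle ab,\,ba\rangle & 0 & V\\
1 & C_6=\langle ab\rangle & \RR & L\\
2 & \xi C_6\xi^{-1}=\langle -ab^{-1}\rangle & L & \RR\\
3 & \xi G_{24}\xi^{-1}=\langle -ab^{-1},\,-b^{-1}a\rangle & V & 0
\end{array}
\]
The groups $F_2$ and $F_3$ act on $V$ through their identifications with $C_6$ and $G_{24}$.

\subsection{A branched cover of $\RR P^3$}
We write $D(W)$ and $S(W)$ for the unit disc and sphere of a representation $W$.

\begin{prop}\label{prop:Y}
There is a connected $3$-manifold $Y$ with a proper action of $P\Gamma$ and an invariant filtration
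\[
\emptyset=Y_{-1}\subseteq Y_0\subseteq Y_1\subseteq Y_2\subseteq Y_3=Y,
\]
in which $Y_s$ is obtained from $Y_{s-1}$ by attaching $\Gamma\times_{F_s}(D(V_s)\times D(V_s^\perp))$
along $\Gamma\times_{F_s}(S(V_s)\times D(V_s^\perp))$. The quotient $N=Y/\Gamma$ is a closed manifold
with one handle of each index, and the attaching circle of its $2$-handle runs twice, homologically,
over its $1$-handle.
\end{prop}

\begin{proof}
Let $T=\RR^2/\ZZ^2$ and $T^\circ=T\setminus\{0\}$. The group $\pi_1T^\circ$ is free on the standard loops
$\sa$ and $\sfb$. Let $N=H\cup_TH'$ be the union of two solid tori whose meridians have homology classes
$(1,1)$ and $(1,-1)$ in $T$. These have intersection number $\pm2$, and $N\cong\RR P^3$. Write each solid
torus as $D^2\times S^1$. Let $\Theta\subseteq N$ be the graph formed by the two core circles and the two
radii which join them to $0\in T$. Polar coordinates on $D^2$ give a homeomorphism
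\[
N\setminus\Theta\cong T^\circ\times\RR.
\]
Thus the surjection $\pi_1T^\circ\to P\Gamma$ sending $\sa$ to $a$ and $\sfb$ to $b$ defines a connected
regular cover $Y^\circ\to N\setminus\Theta$ with group $P\Gamma$.

Cut $H$ along two meridian discs which miss the radius. This gives a ball $B_0$, containing a vertex of
$\Theta$, and a cylinder $B_1$, meeting $\Theta$ in its axis. In the same way cut $H'$ into a ball $B_3$
and a cylinder $B_2$. Then $B_0,B_1,B_2,B_3$ is a handle decomposition of $N$, with $B_s$ of index $s$,
and its $2$-handle is attached along a meridian of $H'$, as claimed. We examine the cover over each
piece.

The space $B_1\setminus\Theta$ retracts onto a simple closed curve of slope $1$ in $T^\circ$, and
$B_0\setminus\Theta$ has the homotopy type of the pair of pants obtained by cutting $T^\circ$ along that
curve. Cutting along $\sa$ would give the subgroup $\langle\sa,\sfb\sa\sfb^{-1}\rangle$. Applying the Dehn
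twist $\sa\mapsto\sa\sfb$, $\sfb\mapsto\sfb$, we find that, up to conjugacy,
\[
\pi_1(B_1\setminus\Theta)=\langle\sa\sfb\rangle,\qquad
\pi_1(B_0\setminus\Theta)=\langle\sa\sfb,\,\sfb\sa\rangle.
\]
The loops around the three edges of $\Theta$ in $B_0$ are $\sa\sfb$, $\sfb\sa$, and
$\sa\sfb(\sfb\sa)^{-1}$. By Lemma \ref{lem:ab} their images in $P\Gamma$ have orders $3$, $3$, and $2$,
and generate $PF_0\cong A_4$. Since
\[
A_4=\langle u,v\mid u^3,\ v^3,\ (uv^{-1})^2\rangle,
\]
these three orders determine the kernel of $\pi_1(B_0\setminus\Theta)\to PF_0$. Now $B_0$ and $D(V)/A_4$
are both cones on a sphere with three marked points, and the branching orders of $D(V)\to D(V)/A_4$ are
also $3$, $3$, and $2$. So over $B_0$ the cover $Y^\circ$ is $\Gamma\times_{F_0}D(V)$ with the rotation
axes removed. Over $B_1$ it is $\Gamma\times_{F_1}(D(\RR)\times D(L))$ with the axes removed, because
$ab$ has order $3$ in $P\Gamma$.

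The reflection $\sfb\mapsto\sfb^{-1}$ of $T^\circ$ exchanges the two slopes. By Lemma \ref{lem:ab} it
corresponds in $P\Gamma$ to conjugation by $\xi$. The same descriptions therefore hold over $B_3$ and
$B_2$, with the groups $F_3$ and $F_2$.

Let $Y$ be the branched cover of $N$ obtained by restoring the axes. The four pieces fit together, since
over any small disc transverse to an edge of $\Theta$ we are just filling the punctures in a disjoint
union of finite covers of a punctured disc. Let $Y_s$ be the preimage of $B_0\cup\dots\cup B_s$. The
attaching regions are the preimages of those in $N$, and these are as stated.
\end{proof}

In particular there are equivariant homotopy equivalences
\begin{equation}\label{layers}
Y_s/Y_{s-1}\simeq\Gamma_+\wedge_{F_s}S^{V_s}.
\end{equation}
Let $\mathcal C_s=H_s(Y_s,Y_{s-1};\ZZ)$ be the chain complex of the handle decomposition. Since $F_s$
preserves the orientation of $V_s$, we have $\mathcal C_s\cong\ZZ[\Gamma/F_s]$.

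\begin{rem}
The elements $a$ and $b$ lie in the Hamilton quaternion algebra over $\QQ(\sqrt{-7})$, which places us
near the arithmetic examples of \cite{CD,BE}. We use no hyperbolic geometry, however, and we do not need
to know whether $Y$ is contractible.
\end{rem}

\section{The algebraic resolution}\label{sec:algebra}

Here we prove that $\mathcal C_\bullet$ becomes exact after completion. To do so we pass to a subgroup of
index $12$ and compare two objects which satisfy Poincar\'e duality in dimension $3$.

\subsection{A torsion-free subgroup}
For $n\geq1$ let $U_n=\{g\in\SS_2^1:g\equiv1\bmod S^n\}$. Sending $1+zS^n$ to the residue of $z$ embeds
$U_n/U_{n+1}$ in $\FF_4$. Set $K=PU_2$. This is an open normal pro-$2$ subgroup of $P\SS_2^1$, and it is
analytic of dimension $3$.

\begin{lem}\label{lem:K}
{\rm(1)} The group $K$ is torsion-free, and $PG_{24}\to P\SS_2^1/K$ is an isomorphism.

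{\rm(2)} The subgroup $\Gamma$ is dense in $\SS_2^1$.

{\rm(3)} The group $K$ has a continuous abelian quotient of order $16$.
\end{lem}

\begin{proof}
If $g\in U_2$ then $g^2\equiv1$ modulo $4$. So $g^2=\pm1$ forces $g^2=1$, and then $g=\pm1$. Thus $K$ is
torsion-free. It follows that $PG_{24}$ injects into $P\SS_2^1/K\subseteq(\cO/2)^\times$. The first and
last of these groups both have order $12$, which proves (1).

For (2) it remains to show that $\Gamma\cap U_n$ maps onto $U_n/U_{n+1}$ for all $n\geq2$. Multiplying
$a$ by a suitable element of $G_{24}$ gives $\alpha=1+2z\in\Gamma\cap U_2$ with
\[
-1=\det\alpha=1+2\tr z+4\det z.
\]
So $\tr z$ is odd, and $z+z^2\equiv1$ modulo $S$ by \eqref{congruences}. Hence the classes of $-1$ and
$\alpha$ span $\FF_4$, which settles $n=2$. By (1), every residue class in $\FF_4$ is represented by some
$w\in\cO$ with $g=1+wS\in G_{24}$. Then
\[
g\alpha g^{-1}\alpha^{-1}\equiv1+2w(z^2-z)S\equiv1+2wS\pmod{S^4},
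\]
which settles $n=3$.

If $m\geq2$ and $1+2^my\in\SS_2^1$, then its determinant $1+2^m\tr y+4^m\det y$ must be $1$, so $\tr y$
is even. Thus $U_n/U_{n+1}\subseteq\FF_2$ for even $n\geq4$. The element $\alpha^2=1+4(z+z^2)$ now
settles $n=4$. For $n\geq3$ we have $(1+yS^n)^2\equiv1+2yS^n$ modulo $S^{n+3}$, so squaring takes us
from $n$ to $n+2$. This proves (2).

We have also seen that $U_2/U_5$ has order $4\cdot4\cdot2=32$. It is generated by $\alpha$ and the
central subgroups $C_2$ and $U_3/U_5$, so it is abelian. Dividing by $C_2$ gives (3).
\end{proof}

\subsection{Comparing the group and the manifold}
Let $\Lambda=P\Gamma\cap K$. By Lemma \ref{lem:K} this group is dense in $K$ and torsion-free, and
$P\Gamma/\Lambda\cong A_4$. So $\Lambda$ acts freely on $Y$, and $M=Y/\Lambda$ is a closed connected
$3$-manifold with an action of $A_4$. Since $Y$ is connected, $\pi_1M$ maps onto $\Lambda$.

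\begin{lem}\label{lem:H1}
The group $H_1(M,\ZZ)$ is finite, and its $2$-primary part has order $16$.
\end{lem}

\begin{proof}
The manifold $M$ has one $0$-handle, four $1$-handles, four $2$-handles, and one $3$-handle. Hence
$H_1(M,\ZZ)$ is the cokernel of the boundary map $\partial_2:\ZZ^4\to\ZZ^4$. The $1$-handles and the
$2$-handles each form a copy of the doubly transitive $A_4$-set $A_4/C_3$, and $\partial_2$ is
equivariant. Its matrix is therefore $rI+r'J$ for some integers $r$ and $r'$, where $J$ has all entries
equal to $1$.

The projection $M\to N$ has degree $1$ on the core of each $1$-handle and degree $3$ on the core of each
$2$-handle. In $N$ the corresponding boundary map is multiplication by $\pm2$. So the column sum is
$r+4r'=\pm6$, and in particular $r\equiv2$ modulo $4$. The determinant $r^3(r+4r')$ is then $16$ times an
odd number.
\end{proof}

The map $\pi_1M\to K$ turns discrete $K$-modules into local systems on $M$.

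\begin{prop}\label{prop:compare}
For every discrete $2$-primary torsion $K$-module $A$, the natural map $H^\ast(K,A)\to H^\ast(M,A)$ is an
isomorphism.
\end{prop}

\begin{proof}
Both sides commute with filtered colimits, and every finite $A$ has a filtration whose quotients are the
trivial module $\FF_2$. So we may take $A=\FF_2$. Both sides are then Poincar\'e duality algebras of
dimension $3$, the source by Theorem \ref{thm:lazard}.

The map $H^1(K,\ZZ/2^\infty)\to H^1(M,\ZZ/2^\infty)$ is injective, since $\pi_1M$ has dense image in $K$.
Its source has at least $16$ elements by Lemma \ref{lem:K}, and its target has exactly $16$ by Lemma
\ref{lem:H1}. So it is an isomorphism. Call this common group $B$.

For both $K$ and $M$, the coefficient sequence $\FF_2\to\ZZ/2^\infty\to\ZZ/2^\infty$ identifies
$H^1(-,\FF_2)$ with $B[2]$ and embeds $B/2$ in $H^2(-,\FF_2)$. This embedding is bijective, because
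$B/2$ and $B[2]$ have the same order, as do $H^2$ and $H^1$ by duality. So our map is an isomorphism in
degrees at most $2$. Finally, $B[2]\neq0$, so by duality the generator of $H^3(M,\FF_2)$ is a product of
classes of degrees $1$ and $2$. It therefore comes from $H^3(K,\FF_2)\cong\FF_2$.
\end{proof}

\begin{thm}\label{thm:algebraic}
The augmented complex $Q_\bullet=\ZZ_2[[\SS_2^1]]\otimes_{\ZZ[\Gamma]}\mathcal C_\bullet$ is an exact
sequence
\[
0\to\ZZ_2[[\SS_2^1/F_3]]\to\ZZ_2[[\SS_2^1/F_2]]\to\ZZ_2[[\SS_2^1/F_1]]\to\ZZ_2[[\SS_2^1/F_0]]
\to\ZZ_2\to0.
\]
\end{thm}

\begin{proof}
The element $-1$ acts trivially on $\mathcal C_\bullet$, and $P\Gamma/\Lambda=P\SS_2^1/K$. Hence
$Q_\bullet\cong\ZZ_2[[K]]\otimes_{\ZZ[\Lambda]}\mathcal C_\bullet$. The Pontryagin dual of this complex is
$\Hom_\Lambda(\mathcal C_\bullet,A)$, where $A=\map(K,\ZZ/2^\infty)$. Its cohomology is $H^\ast(M,A)$,
which is $H^\ast(K,A)$ by Proposition \ref{prop:compare}. Since $A$ is coinduced, this consists of the
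constants $\ZZ/2^\infty$ in degree $0$.
\end{proof}

\begin{rem}\label{rem:same}
The complex $Q_\bullet$ is isomorphic to the algebraic duality resolution of \cite{Beaudry}. Indeed,
both begin with the augmentation $\ZZ_2[[\SS_2^1/G_{24}]]\to\ZZ_2$, and in both the next two terms are
isomorphic to $\ZZ_2[[\SS_2^1/C_6]]$. This module is projective over $\ZZ_2[[P\SS_2^1]]$. It is also free
of rank one over the local ring $\ZZ_2[[PU_1]]$, so any surjection from it to a non-zero module is a
projective cover. Thus both complexes are built from the kernel of the augmentation by taking two
successive projective covers and then a kernel, and projective covers are unique.
\end{rem}

\section{The topological resolution}\label{sec:topology}

It remains to map the filtered manifold into $E$. The discrete group $\Gamma$ acts on $E$, and we define
$K(2)$-local spectra
\[
X_s=F((Y_s)_+,E)^{h\Gamma},\qquad -1\leq s\leq3.
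\]
These form a tower. By \eqref{layers}, the fiber of $X_s\to X_{s-1}$ is
\[
\Phi_s=F(Y_s/Y_{s-1},E)^{h\Gamma}\simeq F(S^{V_s},E)^{hF_s}.
\]
The action of $\xi$ on $E$ intertwines the actions of $C_6$ and $G_{24}$ with those of $F_2$ and $F_3$.
So Proposition \ref{prop:45} gives $F_s$-equivariant equivalences
\begin{equation}\label{untwist}
F(S^{V_s},E)\simeq\Sigma^{n_s}E,\qquad (n_0,n_1,n_2,n_3)=(0,-1,46,45),
\end{equation}
and therefore
\begin{equation}\label{fibers}
\Phi_0\simeq E^{hG_{24}},\quad\Phi_1\simeq\Sigma^{-1}E^{hC_6},\quad\Phi_2\simeq\Sigma^{46}E^{hC_6},\quad
\Phi_3\simeq\Sigma^{45}E^{hG_{24}}.
\end{equation}

Theorem \ref{thm:DH} and the map from $Y$ to a point give maps $E^{h\SS_2^1}\to E^{h\Gamma}\to X_3$.

\begin{thm}\label{thm:top}
The composite $E^{h\SS_2^1}\to X_3$ is an equivalence.
\end{thm}

\begin{proof}
We compute $E_\ast X_3$ from the tower. For a pointed $\Gamma$-space $Z$ there is a natural map
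\[
E\wedge F(Z,E)^{h\Gamma}\longrightarrow F(Z,E\wedge E),
\]
whose image in homotopy is $\Gamma$-invariant. Here $\Gamma$ acts on $Z$ and on the second copy of $E$.
Taking $Z=Y_s/Y_{s-1}$, which is a wedge of $s$-spheres, we get
\begin{equation}\label{Eone}
E_{t-s}\Phi_s\longrightarrow\Hom_\Gamma(\mathcal C_s,E_tE).
\end{equation}
Restriction to the summand $S^{V_s}$ identifies this with the natural map
\[
E_\ast\big(F(S^{V_s},E)^{hF_s}\big)\longrightarrow\big(E_\ast F(S^{V_s},E)\big)^{F_s}.
\]
By \eqref{untwist} the latter is a suspension of $E_\ast E^{hF_s}\to(E_\ast E)^{F_s}$. So \eqref{Eone} is
an isomorphism, by Theorem \ref{thm:DH}. By naturality in $Z$, it carries the first differential in the
spectral sequence of the tower to the coboundary of $\mathcal C_\bullet$. The first page is therefore
\begin{equation}\label{complex}
\Hom_\Gamma(\mathcal C_\bullet,\map(\GG_2,E_t))\cong
\Hom^{\mathrm{cts}}_{\ZZ_2}\big(\ZZ_2[[\GG_2]]\otimes_{\ZZ_2[[\SS_2^1]]}Q_\bullet,\,E_t\big).
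\end{equation}

The exact sequence of Theorem \ref{thm:algebraic} consists of projective profinite $\ZZ_2$-modules, so it
splits continuously over $\ZZ_2$. Since $\GG_2\to\GG_2/\SS_2^1$ has a continuous section, the induced
complex is again split exact. Hence the cohomology of \eqref{complex} is $\map(\GG_2/\SS_2^1,E_t)$, in
degree $0$. The spectral sequence collapses, and shows that
\[
E_\ast X_3\longrightarrow E_\ast X_0=\map(\GG_2/G_{24},E_\ast)
\]
is an injection with image $\map(\GG_2/\SS_2^1,E_\ast)$. The composite $E^{h\SS_2^1}\to X_3\to X_0$ is the
restriction map to $E^{hG_{24}}$. By Theorem \ref{thm:DH} it too is injective on $E_\ast(-)$, with the
same image. So $E^{h\SS_2^1}\to X_3$ is an $E_\ast$-isomorphism of $K(2)$-local spectra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{thm:top} and \eqref{fibers} give the tower \eqref{tower}. The composites
$\Sigma^s\Phi_s\to\Sigma^sX_s\to\Sigma^{s+1}\Phi_{s+1}$ form the sequence
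\[
E^{h\SS_2^1}\to E^{hG_{24}}\to E^{hC_6}\to\Sigma^{48}E^{hC_6}\to\Sigma^{48}E^{hG_{24}}.
\]
As for any sequence which comes from a tower, successive composites vanish and all Toda brackets contain
zero. The isomorphisms \eqref{Eone} respect the Morava module structure, which comes from the first copy
of $E$. So on $E_\ast(-)$ we obtain the exact augmented complex \eqref{complex}. By Remark
\ref{rem:same}, this is the complex given by the algebraic duality resolution.
\end{proof}

\begin{rem}
The two suspensions by $48$ have a single source, since the equivalence for the $2$-handles is the
restriction of the one for the $3$-handles. The first of them can be removed. Indeed, $C_2$ acts
trivially on $L$, so the unit of $E$ is a $C_2$-map $S^{L-2}\to E$, and its transfer to $C_6$ has
underlying class $3$. Thus $L-2$ is a period of $C_6$. Comparing with Proposition \ref{prop:45} recovers
the periodicity $\Sigma^{48}E^{hC_6}\simeq E^{hC_6}$.
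\end{rem}

\end{document}
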